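\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,natbib}
\setcitestyle{authoryear,open={(},close={)}}
\newtheorem{de}{Definition}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem{rem}[de]{Remark}
\newcommand{\T}{\mathrm{T}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lt}{\mathcal{L}_{\rm T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\Kl}{\mathsf{K3}}
\newcommand{\Nl}{\mathsf{N3}}
\newcommand{\KT}{\mathsf{K3T}}
\newcommand{\Nve}{\mathsf{Nve}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fk}{f_{\mathsf{k}}}

\begin{document}
\title{Kripkean truth structures without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
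\maketitle

\begin{abstract}
Stern has equipped Kripke's theory of truth with a conditional that obeys the deduction theorem. We give a short proof of his fixed-point theorem, which dispenses with his compactness and extension arguments and with his second iteration. The proof covers his four admissibility conditions and many others. A side condition of the theorem comes in two formulations. On the stronger of them one of the four cases is false, as we show by a counterexample. All other cases are proved on both formulations.
\end{abstract}

\section{Introduction}
In the strong Kleene fixed points of \cite{kri75} a sentence $\varphi$ always has the same value as $\T\gn\varphi$, but the logic offers no conditional for which even $\varphi\to\varphi$ is valid. \cite{bra89}, \cite{yab03} and \cite{fie08} add conditionals to constructions of this kind, and avoid Curry's paradox by restricting conditional proof. \cite{ste24} keeps conditional proof. He evaluates the conditional as in the semantics of \cite{tho69} for Nelson's logic $\Nl$, at all \emph{admissible} extensions of the current interpretation of $\T$. His main theorem says that, for each of four admissibility conditions $\mathsf c$, $\Kl$, $\Nl$ and $\Nve$, there is an interpretation of $\T$ at which $\varphi$ and $\T\gn\varphi$ agree for all sentences, conditionals included (his Proposition 25 and Corollaries 26 and 27).\footnote{All references are to the arXiv version of July 2024. We correct evident misprints in its definitions without comment.}

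The jump in question is monotone, so the difficulty lies in consistency. If the iteration reaches a stage with no admissible extension, all conditionals become vacuously true. Stern runs two iterations at once, one enlarging the interpretation and one discarding extensions. He argues that admissible extensions survive successor stages by an extension lemma, and limit stages by a compactness lemma that requires enlarging consistent sets to saturated ones. The algebraic variant in his Remark 21, which follows \cite{vis89}, removes the second iteration but retains both lemmas. Compactness is also the safeguard that \citet[\S2.2]{dns25} invoke for classical supervaluation. The intuitionistic fixed points of \cite{dop25} belong to a different jump, which ranges over many Kripke structures.

We avoid the difficulty by applying the jump only to interpretations that are themselves admissible. Such an interpretation is a reflexive point of a Kripke model, so its truths are consistent and $\Nl$-saturated by soundness alone, and these properties pass to unions of chains. If every $\Nl$-saturated interpretation is admissible, all that is missing is a place to start, and we supply one by adding a root. For the other conditions we precede each jump by Kripke's original construction, holding the values of the conditionals fixed. No admissible extension of a given stage ever has to be found.

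The tools are familiar. Running Kripke's construction with conditionals treated as atoms, inside an outer iteration, is the method of \cite{bra89}, also used by Yablo and Field. Adding a root is a standard device for Kripke models \citep{smo73}, and occurs in \cite{dop25}. The $\Nl$-saturation of the jump's values and closure under Kripke's operator both appear in the proof of Stern's Lemma 23, where they serve to produce extensions. What we contribute is the arrangement that makes those extensions unnecessary.

One qualification is needed. Stern's theorem places a side condition on the interpretations, which he states in two ways that turn out not to be equivalent. On the weaker formulation we prove all four cases. On the stronger we prove the cases $\mathsf c$, $\Kl$ and $\Nve$, and we refute the case $\Nl$.

\paragraph{Plan of the paper}
Sections \ref{sks} and \ref{ts} set up the semantics and its elementary properties. Section \ref{kts} proves the fixed-point result, derives Stern's theorem from it, and ends with the counterexample. The calculi and their soundness are recalled in the appendix. We use Stern's definitions but none of his results.

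\section{Strong Kleene Supervaluation}\label{sks}
Let $\cL$ be a first-order language with identity and the logical symbols $\neg,\wedge,\to,\forall$. Adding a unary predicate $\T$ gives $\lt$, whose set of sentences is $\Sent$.

\begin{de}[Supervaluation structure]
A supervaluation structure $(D,X,H)$ consists of a domain $D$, a non-empty set $X$ of points, and a reflexive, transitive relation $H$ on $X$. Each point gives each predicate an extension and a disjoint antiextension over $D$, and both grow along $H$. Terms have the same denotation at all points, and $=$ is real identity.
\end{de}

Fix such a structure $\mathfrak M=(D,X,H)$ for $\cL$. With Stern we assume that every element of $D$ has a name and that $D$ contains the sentences of $\lt$, identified with their codes. The standard name of $\varphi$ is $\gn\varphi$. So we may confine ourselves to sentences.

A \emph{literal} is an atomic or negated atomic sentence, and a \emph{$\to$-literal} is a sentence $\varphi\to\psi$ or $\neg(\varphi\to\psi)$. Once these are evaluated, the \emph{Kleene clauses} evaluate the rest:
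\begin{align*}
\neg\neg\varphi\text{ is true}&\iff\varphi\text{ is true};\\
\varphi\wedge\psi\text{ is true}&\iff\varphi\text{ and }\psi\text{ are true};\\
\neg(\varphi\wedge\psi)\text{ is true}&\iff\neg\varphi\text{ or }\neg\psi\text{ is true};\\
\forall x\varphi\text{ is true}&\iff\varphi(t)\text{ is true for every closed term }t;\\
\neg\forall x\varphi\text{ is true}&\iff\neg\varphi(t)\text{ is true for some closed term }t.
\end{align*}
At a point $J$, literals are evaluated by the extensions and antiextensions. The sentence $\varphi\to\psi$ is true at $J$ iff $\psi$ is true at every $J'$ with $JHJ'$ at which $\varphi$ is true. Its negation is true at $J$ iff $\varphi$ and $\neg\psi$ are. Inductions on sentences are on the number of logical symbols in $\varphi$, and treat $\varphi$ and $\neg\varphi$ together.

A set $S$ of sentences is \emph{consistent} if it contains no pair $\varphi,\neg\varphi$. It is \emph{closed under replacement} if $\varphi(s)\in S$ implies $\varphi(t)\in S$ whenever the closed terms $s,t$ have the same denotation. It \emph{respects} a finite sequent $\Gamma\Rightarrow\Delta$ of sentences if $\Gamma\subseteq S$ implies $\Delta\cap S\neq\emptyset$, and it is \emph{$L$-saturated} if it respects all such sequents derivable in the calculus $L$. Three calculi occur: strong Kleene logic $\Kl$, which has no rules for $\to$; its extension $\Nl$ by rules for $\to$; and its extension $\KT$ by the naive rules for $\T$. We need their soundness, which is standard \citep{tho69,kre88} and is checked in the appendix.

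\begin{lem}[Soundness]\label{sound}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The sentences true at a point of a supervaluation structure for $\lt$, over the domain and terms of $\mathfrak M$, form a consistent $\Nl$-saturated set.
\item Let $S$ be consistent and closed under replacement, let membership in $S$ obey the Kleene clauses, and let $S$ contain exactly the true identity literals. If $\T\gn\varphi\in S\Leftrightarrow\varphi\in S$ and $\neg\T\gn\varphi\in S\Leftrightarrow\neg\varphi\in S$ for all sentences $\varphi$, then $S$ is $\KT$-saturated.
\end{enumerate}
\end{lem}

\section{Truth Structures}\label{ts}
A \emph{valuation} is a map $f:X\to\mathcal P(\Sent)$. We regard it as a subset of $X\times\Sent$, write $\leq$ for inclusion, and write $0$ for the empty valuation. A valuation is $L$-saturated if all its values are.

\begin{de}[Basic valuations]
The set $\cB$ of basic valuations consists of those $f$ such that, for all $J,J'\in X$,
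\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $f(J)$ is consistent;
\item every $\cL$-sentence in $f(J)$ is true at $J$ in $\mathfrak M$;
\item $f(J)\subseteq f(J')$ if $JHJ'$.
\end{enumerate}
We write $\cN$ for the set of $\Nl$-saturated basic valuations and put $\cN_0=\cN\cup\{0\}$.
\end{de}

The set $\cN_0$ is closed under unions of non-empty chains. Indeed, (B2) and (B3) pass to any union, and a failure of consistency or saturation would already occur in one member of the chain, since sequents are finite.

Also, $f(J)$ is closed under replacement for $f\in\cN_0$. For let $f\in\cN$ and let $s,t$ have the same denotation. Saturation puts $s=t$ or $s\neq t$ in $f(J)$, and (B2) excludes the latter. Now use the sequent $s=t,\varphi(s)\Rightarrow\varphi(t)$.

\begin{de}[Jump]\label{jump}
Let $A\subseteq\cB$; we think of its members as the admissible valuations. A pair $(J,f)\in X\times\cB$ sees the pairs $(J',h)$ with $JHJ'$ and $f\leq h\in A$. Truth at $(J,f)$ is defined as follows.
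\begin{itemize}
\item The literals of $\cL$ are evaluated at $J$.
\item $\T t$ is true iff $t$ denotes a sentence $\varphi\in f(J)$, and $\neg\T t$ is true iff $t$ denotes a sentence $\varphi$ with $\neg\varphi\in f(J)$.
\item $\varphi\to\psi$ is true iff $\psi$ is true at every pair seen by $(J,f)$ at which $\varphi$ is true, and $\neg(\varphi\to\psi)$ is true iff $\varphi$ and $\neg\psi$ are true.
\item The Kleene clauses apply.
\end{itemize}
The set of sentences true at $(J,f)$ is denoted by $\theta_A(f)(J)$.
\end{de}

Thus $\theta_A(g)=g$ says exactly that, at each pair $(J,g)$, a sentence $\varphi$ is true iff $\T\gn\varphi$ is.

\begin{lem}\label{theta}
Let $A\subseteq\cB$ and $f,f'\in\cB$.
\begin{enumerate}[label=(\alph*)]
\item If $JHJ'$ and $f\leq f'$, then $\theta_A(f)(J)\subseteq\theta_A(f')(J')$.
\item $\theta_A(f)$ depends on $A$ only through $\{h\in A\mid f\leq h\}$.
\item If $f\in A$, then $\theta_A(f)\in\cN$.
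\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) are inductions on sentences. For the conditional in (a), $(J,f)$ sees every pair that $(J',f')$ sees. In (b), the evaluation only ever passes to members of $A$ above $f$.

For (c), the set $X\times A$ with the relation of seeing is a supervaluation structure for $\lt$, by (B1) and (B3). So Lemma \ref{sound}(a) gives saturation and (B1) for $\theta_A(f)$, and part (a) gives (B3). For (B2), an induction shows that an $\cL$-sentence is true at $(J,h)\in X\times A$ iff it is true at $J$ in $\mathfrak M$. In the step for $\to$, note that $(J,h)$ sees $(J',h)$ whenever $JHJ'$.
\end{proof}

\section{Kripkean Truth Structures}\label{kts}
We use the usual fixed-point principle for chain-complete orders \citep[cf.][]{mar76} in the following form.

\begin{lem}[Iteration]\label{iter}
Let $Q$ be a family of sets that has a least member $x_0$ and is closed under unions of non-empty chains. Every monotone $F:Q\to Q$ has a fixed point $\mu F$ with this property: if $u\supseteq x_0$ is any set such that $F(x)\subseteq u$ for all $x\in Q$ with $x\subseteq u$, then $\mu F\subseteq u$.
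\end{lem}

\begin{proof}
Put $x_{\alpha+1}=F(x_\alpha)$ and take unions at limits. By induction the sequence increases, stays in $Q$, and stays inside every such $u$. Its eventual value is $\mu F$.
\end{proof}

The first application is Kripke's construction with conditionals as atoms. For $C,S\subseteq\Sent$, evaluate literals as in Definition \ref{jump} with $S$ in place of $f(J)$, and count a $\to$-literal as true iff it belongs to $C$. Let $\cK_J(C,S)$ be the set of sentences that the Kleene clauses then make true. By induction on sentences, it grows with $J$ (along $H$), $C$ and $S$, it is consistent if $C$ and $S$ are, and
\begin{equation}\label{dec}
\theta_A(f)(J)=\cK_J\bigl(\theta_A(f)(J),\,f(J)\bigr).
\end{equation}
For $f\in\cN_0$, apply Lemma \ref{iter} to $S\mapsto\cK_J(f(J),S)$ on the family of consistent sets, and call the result $k(f)(J)$. Then
\begin{gather}
k(f)(J)=\cK_J\bigl(f(J),\,k(f)(J)\bigr),\label{fix}\\
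\cK_J(f(J),S)\subseteq S\ \text{ implies }\ k(f)(J)\subseteq S.\label{least}
\end{gather}

Call a valuation $u$ \emph{compositional} if $u(J)=\cK_J(u(J),u(J))$ for all $J$. By \eqref{dec}, every fixed point of a jump $\theta_A$ is compositional. Let $\cC$ be the set of basic valuations that are compositional and $\KT$-saturated.

\begin{lem}\label{kr}
The map $k$ is monotone and takes $\cN_0$ into $\cC$. If $u$ is compositional and $f\leq u$, then $k(f)\leq u$.
\end{lem}

\begin{proof}
If $JHJ'$ and $f\leq f'$, then \eqref{least} applies with $S=k(f')(J')$. This gives monotonicity and (B3). Taking $S=u(J)$ gives the last claim. Condition (B1) holds by construction.

By \eqref{fix}, $k(f)(J)$ has the same $\to$-literals as $f(J)$. Hence it may replace $f(J)$ in \eqref{fix}, and $k(f)$ is compositional. Condition (B2) and closure under replacement hold for literals by definition, and for $\to$-literals because they hold for $f(J)$. The Kleene clauses carry both to the remaining sentences. So Lemma \ref{sound}(b) gives $\KT$-saturation.
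\end{proof}

\begin{prop}[Fixed points]\label{main}
Let $A\subseteq\cB$ include $\cN$ or include $\cC$. Then there is $g\in A$ with $\theta_A(g)=g$, and $g$ lies below every basic fixed point of $\theta_A$.
\end{prop}

\begin{proof}
\emph{Case 1: $\cN\subseteq A$.} Add $0$ as a root, that is, let $F=\theta_{A\cup\{0\}}$. By Lemma \ref{theta}(a,c), $F$ is monotone and maps $\cN_0$ into $\cN$. So it has a fixed point $g=\mu F\in\cN\subseteq A$. Since $g\neq0$, the root is not above $g$, and Lemma \ref{theta}(b) gives $\theta_A(g)=F(g)=g$.

\emph{Case 2: $\cC\subseteq A$.} Let $F=\theta_A\circ k$. By Lemmas \ref{kr} and \ref{theta}(a,c), $F$ is monotone and maps $\cN_0$ into $\cN$. Put $f=\mu F$ and $g=k(f)\in A$, so that $\theta_A(g)=f$. By \eqref{dec} and then \eqref{fix},
\[f(J)=\cK_J\bigl(f(J),g(J)\bigr)=g(J)\]
for all $J$. Hence $\theta_A(g)=g=\mu F$.

Finally, a basic fixed point $u$ of $\theta_A$ is non-empty and compositional. So in either case $x\leq u$ implies $F(x)\leq\theta_A(u)=u$, by Lemmas \ref{theta} and \ref{kr}. Lemma \ref{iter} gives $g\leq u$.
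\end{proof}

\subsection{Applications of Proposition \ref{main}}
It remains to put the result in Stern's notation. For $Y\subseteq\cB$ let $Y_{\mathsf c}=Y$, and let $Y_{\Kl}$, $Y_{\Nl}$ and $Y_{\Nve}$ consist of the $\Kl$-, $\Nl$- and $\KT$-saturated members of $Y$. His four admissibility conditions are $\Phi_\se(f)=\{h\in\cB_\se\mid f\leq h\}$. Truth in his structure $(D,X\times Y,H_{\Phi_\se})$ is truth in the sense of Definition \ref{jump} with $A=Y_\se$. He calls $Z\subseteq\cB$ \emph{grounded} if it has a least element $g$ and meets $\Phi_\se(g)$. His two operations are then
\[\theta^{\Phi_\se}(Z,g)=\theta_{Z_\se}(g),\qquad
\Theta^{\Phi_\se}(Z)=\{h\in Z\mid\theta^{\Phi_\se}(Z,g)\leq h\}.\]

His theorem asks for a fixed point of both inside a set $Y^{\T}_{\fk}$. Here $\fk=k(0)$ is Kripke's least fixed point, with all conditionals left undefined. The set consists of the $\Kl$-saturated basic valuations $h\geq\fk$ that meet a side condition \citep[\S6.1]{ste24}. According to its first formulation, each $h(J)$ extends a strong Kleene fixed point. According to the second, the conditional-free part of each $h(J)$ is $\KT$-saturated. The two resulting sets are
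\begin{align*}
\cB^{\rm w}&=\{h\in\cB_{\Kl}\mid\fk\leq h\},\\
\cB^{\rm s}&=\{h\in\cB^{\rm w}\mid\text{each $h(J)$ respects the conditional-free sequents derivable in $\KT$}\}.
\end{align*}
By the last claim of Lemma \ref{kr} we have $\cC\subseteq\cB^{\rm s}\subseteq\cB^{\rm w}\subseteq\cB$. So the next corollary covers all four conditions over $\cB$ and over $\cB^{\rm w}$, and all but $\Nl$ over $\cB^{\rm s}$.

\begin{cor}[Kripkean truth structures]\label{stern}
Suppose that $\se\in\{\mathsf c,\Kl,\Nve\}$ and $\cC\subseteq Y\subseteq\cB$, or that $\se=\Nl$ and $\cB^{\rm w}\subseteq Y\subseteq\cB$. Then there is $g\in Y_\se$ such that $Z=\{h\in Y\mid g\leq h\}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $Z$ is grounded, $\theta^{\Phi_\se}(Z,g)=g$ and $\Theta^{\Phi_\se}(Z)=Z$.
\item At every pair $(J,g)$ of $(D,X\times Z,H_{\Phi_\se})$ and for every $\varphi\in\Sent$, $\T\gn\varphi$ is true iff $\varphi$ is, and $\neg\T\gn\varphi$ is true iff $\neg\varphi$ is.
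\item Both claims also hold with $Z_\se$ in place of $Z$. The structure on $X\times Z_\se$ is reflexive, and if $\vDash$ is preservation of truth at all its points, then
\[\Gamma,\varphi\vDash\psi\iff\Gamma\vDash\varphi\to\psi.\]
\end{enumerate}
\end{cor}

\begin{proof}
Obtain $g$ from Proposition \ref{main}, with $A=Y_\se\supseteq\cC$ if $\se\neq\Nl$ and with $A=\cN$ if $\se=\Nl$. Then $Z_\se=\{h\in A\mid g\leq h\}$. For $\se=\Nl$ this is because $g$ is compositional, so $\fk\leq g$, and so every member of $\cN$ above $g$ lies in $\cB^{\rm w}$. Hence $g\in Z_\se$, and $\theta_{Z_\se}(g)=g$ by Lemma \ref{theta}(b). Claims (i) and (ii), for $Z$ and for $Z_\se$, now follow from the definitions. The deduction theorem holds from left to right by Lemma \ref{theta}(a), and from right to left by reflexivity.
\end{proof}

\begin{rem}[Non-compact conditions]\rm
The values of a member of $\cC$ contain $\forall x\varphi$ whenever they contain all its instances, and they have witnesses for their existential sentences. So Proposition \ref{main} still applies when these two requirements are added to $\mathsf c$, $\Kl$ or $\Nve$. \citet[\S7]{ste24} announces fixed points for such conditions and notes that his compactness argument does not reach them.
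\end{rem}

\subsection{The remaining case}
The combination of $\Nl$ with $\cB^{\rm s}$ is missing from Corollary \ref{stern} because the claim is false there. Stern's Lemma 29 uses Curry's sentence to show that admissible valuations cannot be closed under both $\Nl$ and the truth rules for \emph{all} sentences. With one more occurrence of $\T$ in Curry's sentence, truth introduction for \emph{atomic} sentences is already too much.

Let $\bot$ be a false equation, and suppose that a closed term $t$ denotes the sentence $\T\gn{\T t\to\bot}$. Strong diagonalization provides such a term. One may also simply interpret a spare constant of $\cL$ in this way.

\begin{prop}\label{counter}
Let $A\subseteq\cN$, and suppose that $\varphi\in h(J)$ implies $\T\gn\varphi\in h(J)$ for all $h\in A$, $J\in X$ and atomic sentences $\varphi$. Then $\theta_A$ has no basic fixed point.
\end{prop}

\begin{proof}
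Suppose that $g$ is one. Write
\[\kappa:=\T t\to\bot,\qquad\alpha:=\T\gn\kappa,\qquad\pi:=(\alpha\wedge\T\gn{\T t})\to\bot,\]
so that $t$ denotes $\alpha$. For $h\in A$, each $h(J)$ is closed under modus ponens and omits $\bot$. So it does not contain both $\kappa$ and $\T t$, which means that the antecedent of $\pi$ is true at no pair in $X\times A$. Hence $\pi\in\theta_A(g)(J)=g(J)$ for all $J$. We claim that
\begin{equation}\label{no}
\alpha\notin h(J)\quad\text{whenever }g\leq h\in A\text{ and }J\in X.
\end{equation}
Otherwise $h(J)$ contains $\T\gn\alpha$ by hypothesis, then $\T t$ by replacement, and then $\T\gn{\T t}$ by hypothesis again. As it also contains $\alpha$ and $\pi$, it contains $\bot$, which is impossible.

By \eqref{no}, $\T t$ is true at no pair seen by $(J,g)$. So $\kappa\in g(J)$, and therefore $\alpha\in g(J)$. By \eqref{no} again, no member of $A$ lies above $g$. But then $\neg\bot\to\bot$ is vacuously true at $(J,g)$. Its negation is true there as well, contradicting (B1).
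\end{proof}

The hypothesis holds for $A=Z_{\Nl}$ whenever the members of $Z$ satisfy the second formulation of the side condition, since $\varphi\Rightarrow\T\gn\varphi$ is a conditional-free sequent for atomic $\varphi$. On that formulation, then, the case $\Nl$ of Stern's Proposition 25 and Corollary 26 fails for every choice of $Z$. The gap in his argument is that his Proposition 19 concerns the set of \emph{all} basic valuations above a given one, and $\cB^{\rm s}$ is not of this form.

\begin{rem}[Self-contained fragments]\rm
The counterexample uses atomic sentences that mention a conditional. One might understand ``conditional-free'' so as to exclude these, and then the fixed point is restored. Let $E$ be a set of conditional-free sentences such that $\cK_J(\emptyset,S)\cap E$ depends only on $J$ and $S\cap E$. Put $r(J)=\fk(J)\cap E$ and
\[\cN_E=\{h\in\cN\mid h(J)\cap E=r(J)\text{ for all }J\}.\]
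If $h$ agrees with $\fk$ on $E$, so does each jump of $h$, by \eqref{dec} and \eqref{fix}. So whenever $\cN_E\subseteq A\subseteq\cB$, the map $\theta_{A\cup\{r\}}$ takes $\cN_E\cup\{r\}$ into $\cN_E$, and Lemma \ref{iter} gives it a fixed point $g\in\cN_E$. As $g$ contains conditionals, the root $r$ is not above $g$, and $\theta_A(g)=g$. In particular, $A$ may consist of the members of $\cN$ that respect all $\KT$-derivable sequents of sentences from $E$.
\end{rem}

\section{Conclusion and Outlook}
A Kripkean truth structure exists as soon as the admissible valuations include all of $\cN$ or all of $\cC$, and nothing more need be known about them. The two cases correspond to the choice that Curry's paradox imposes, between closing valuations under the rules for the conditional and closing them under the rules for truth. Proposition \ref{counter} shows how little of the second is compatible with the first. We have not treated Stern's complexity results or his modal extension. To carry the proof over to further connectives, one would first have to verify Lemma \ref{theta} for them.

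\appendix
\section{Sequent Calculi}
We give the calculi of \citet[Appendix A]{ste24} in compressed form, replacing rules by initial sequents where cut makes them equivalent. Here $\varphi\Leftrightarrow\psi$ abbreviates two sequents. The initial sequents of $\Kl$ are, for $i=0,1$,
\begin{gather*}
\varphi\Rightarrow\varphi\qquad\quad\varphi,\neg\varphi\Rightarrow\qquad\quad\varphi\Leftrightarrow\neg\neg\varphi\\
\varphi_0\wedge\varphi_1\Rightarrow\varphi_i\qquad\quad\varphi_0,\varphi_1\Rightarrow\varphi_0\wedge\varphi_1\\
\neg\varphi_i\Rightarrow\neg(\varphi_0\wedge\varphi_1)\qquad\quad\neg(\varphi_0\wedge\varphi_1)\Rightarrow\neg\varphi_0,\neg\varphi_1\\
\forall x\varphi\Rightarrow\varphi(t)\qquad\quad\neg\varphi(t)\Rightarrow\neg\forall x\varphi\\
\Rightarrow t=t\qquad\quad\Rightarrow s=t,\,s\neq t\qquad\quad s=t,\varphi(s)\Rightarrow\varphi(t).
\end{gather*}
Its rules are weakening, cut and, for an eigenvariable $y$,
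\[\frac{\Gamma\Rightarrow\varphi(y),\Delta}{\Gamma\Rightarrow\forall x\varphi,\Delta}\qquad\qquad
\frac{\Gamma,\neg\varphi(y)\Rightarrow\Delta}{\Gamma,\neg\forall x\varphi\Rightarrow\Delta}.\]
To obtain $\KT$, add $\varphi\Leftrightarrow\T\gn\varphi$ and $\neg\varphi\Leftrightarrow\neg\T\gn\varphi$ for all sentences $\varphi$. To obtain $\Nl$, add instead
\[\varphi,\varphi\to\psi\Rightarrow\psi\qquad\quad\neg(\varphi\to\psi)\Leftrightarrow\varphi\wedge\neg\psi\qquad\quad
\frac{\Gamma,\varphi\Rightarrow\psi}{\Gamma\Rightarrow\varphi\to\psi}.\]

\begin{proof}[Proof of Lemma \ref{sound}]
Say that $S$ respects a sequent with free variables if it respects all its closed instances. Let $S$ have the four properties in the first sentence of (b). By inspection it respects the initial sequents of $\Kl$. The rules of $\Kl$ lead from respected sequents to respected sequents; for the two quantifier rules, let $y$ range over all closed terms. The last hypothesis of (b) takes care of the extra initial sequents of $\KT$, which proves (b).

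For (a), inductions on sentences show that truth persists along $H$ and that the truths at each point have those four properties. Consistency for conditionals uses reflexivity. Now argue by induction on derivations that each $\Nl$-derivable sequent is respected at all points. Modus ponens holds by reflexivity, the sequents for $\neg(\varphi\to\psi)$ by definition, and the rule for $\to$ by persistence.
\end{proof}

\end{document}
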